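\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\calo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\bv}{\mathbf v}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Frac}{Frac}

\title[Elimination and the choice of the projection]{Elimination in positive characteristic and the choice of the projection.}
\author{Claude}
\date{Autonomous unpublished manuscript}

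\begin{document}

\begin{abstract}
Villamayor attached an elimination algebra to a differential Rees algebra and a transversal projection, and proved that its order does not depend on the projection. We study how the whole algebra depends on it. We show that maximal contact exists in every characteristic, as a Lipschitz graph in the space of arcs. It follows that any two elimination algebras correspond under an isometry of the spaces of arcs, which is compatible with all permissible monoidal transformations. Their Rees valuations are in canonical bijection.

Uniqueness up to isomorphism, known in characteristic zero, is shown to fail in every positive characteristic as soon as the projection has a target of dimension two or more. From dimension three on it fails even over the perfect closures.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction.}

Consider a hypersurface of multiplicity $b$, given at a point by a monic polynomial $f(Z)\in S[Z]$ of degree $b$. In characteristic zero its $b$-fold points lie on the smooth hypersurface defined by the $(b-1)$-th derivative of $f$. Induction in resolution of singularities rests on three properties of these hypersurfaces of maximal contact.

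A) They contain the singular locus of the problem.

B) Restriction to them gives a problem in one variable less. Suitably formulated, this problem does not depend on the hypersurface, up to \'etale isomorphism (W{\l}odarczyk \cite{Wlo}).

C) Their role is preserved by permissible monoidal transformations.

In positive characteristic A) fails \cite{Nar}. In \cite{Vil} Villamayor replaces restriction by projection. He starts from a differential Rees algebra $\G$ on a smooth scheme $V$ of dimension $d$ over a perfect field, and a simple closed point $\xi\in\Sing(\G)$. To each transversal smooth morphism $\pi:V\to V'$, with $\dim V'=d-1$, he attaches a Rees algebra $\R_\pi$ on $V'$, the \emph{elimination algebra}. His substitute for B) is \cite[Theorem 5.5]{Vil}: for two transversal projections,
$$\ord_{\pi_1(\xi)}(\R_{\pi_1})=\ord_{\pi_2(\xi)}(\R_{\pi_2}).$$

Bravo and Villamayor extended this equality to the elimination of $e\le\tau$ variables, where $\tau$ is Hironaka's invariant, and to the transforms of $\G$ by permissible monoidal transformations. From it they derived a stratifying function \cite[Theorem 10.1]{BV}. Benito proved that eliminating one variable lowers $\tau$ by one \cite{Ben}, and Benito and Villamayor obtained refinements of the order which are also independent of the projection \cite{BeV}. For the algebra attached to the multiplicity of a variety, Bravo, Encinas and Pascual-Escudero expressed the order in terms of arcs \cite{BEP}, and the restriction of that algebra to the variety is known to be intrinsic (see \cite{ABV}).

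As for the algebras on the targets of two projections, these results compare numerical invariants. The full analog of B) would be a positive answer to the following question, where $S_i$ is the completed local ring of the target of $\pi_i$.

\medskip
(Q) \emph{Is there an isomorphism $S_1\cong S_2$ which identifies $\R_{\pi_1}$ with $\R_{\pi_2}$, up to integral closure?}
\medskip

In characteristic zero the answer is yes, by \cite{Wlo} and the comparison of coefficient and elimination algebras of Blanco and Encinas \cite{BlE}.

\bigskip
{\bf On this paper.} We answer (Q) in every characteristic and dimension, and we prove a form of B) which always holds. Throughout, $e$ variables are eliminated and $n=d-e$.

In Section 1 we regard a Rees algebra $\G$ as a real valued function $|\G|$ on the ultrametric space of arcs at $\xi$. The arcs take values in an algebraically closed valued field. This function determines $\G$ up to integral closure, so nothing is lost. Elimination amounts to taking its minimum on each fiber of $\pi$.

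Section 2 contains the main result. In Theorem \ref{thsigma} we construct a set of arcs $\Sigma$, the graph of a Lipschitz map, which contains all arcs of $\Sing(\G)$ and on which $|\G|$ restricts to $|\R_\pi|$. The same $\Sigma$ serves two given projections. This yields Theorem \ref{thmain}: \emph{there is a bijective isometry $\Phi$ between the spaces of arcs of $S_1$ and $S_2$, linear to first order, such that}
$$|\R_{\pi_2}|\circ\Phi=|\R_{\pi_1}|.$$
Theorem \ref{thblow} shows that this one $\Phi$ is compatible with every permissible sequence of monoidal transformations. So A), B) and C) all have valid counterparts on arcs. The theorems of \cite{Vil} and \cite{BV} quoted above follow by evaluating on a general arc.

In Section 3 we give an algebraic counterpart, which involves no choice. Theorem \ref{threes} says that \emph{restriction is a bijection from the Rees valuations of $\G$ to those of $\R_\pi$}.

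Section 4 is devoted to examples, which show that $\Phi$ cannot be taken to be algebraic. By Theorem \ref{thneg}, \emph{the answer to} (Q) \emph{is positive for all $\G$ if and only if the characteristic is zero or $n\le1$}. Already for a surface in three-space the elimination algebras can fall into infinitely many isomorphism classes, none of them generic. For $n\ge3$ they need not become isomorphic over the perfect closures of the $S_i$.

The set $\Sigma$ is not a subscheme, and we make no claim on resolution of singularities. The use of characteristic polynomials in Section 1 is taken from \cite{Vil}. The class of isometries in Theorem \ref{thmain} is, up to a linear change, that of Halupczok's risometries \cite{Hal}.

\section{Differential Rees algebras and arcs.}

\begin{parrafo}\label{setting}
Let $V$ be smooth of dimension $d$ over a perfect field $k$, and let $\xi$ be a closed point. The closed points we consider are taken to be rational. This is achieved by a finite extension of $k$, which changes no order. Set $R=\hat\calo_{V,\xi}=k[[x_1,\dots,x_d]]$, with maximal ideal $\m$ and order function $\nu$. Let $\Delta^\alpha$ be the operators given by the Taylor expansion $g(x+T)=\sum\Delta^\alpha(g)T^\alpha$.

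A \emph{Rees algebra} is a finitely generated graded $R$-subalgebra $\G=\bigoplus_{m\ge 0} I_mW^m$ of $R[W]$. Its order is $\ord(\G)=\inf_{m\ge1}\nu(I_m)/m$. We assume that $\xi\in\Sing(\G)$, which means $\ord(\G)\ge1$. We write $\overline\G$ for the integral closure in $R[W]$, and $\G\sim\G'$ if $\overline\G=\overline{\G'}$. For a suitable $N$ one has $\G\sim R[I_NW^N]$.

We call $\G$ a \emph{Diff-algebra} if $I_{m+1}\subset I_m$, and $\Delta^\alpha(I_m)\subset I_{m-|\alpha|}$ for $|\alpha|<m$. This does not depend on the coordinates and can be checked on generators. In this case $\Sing(\G)=V(I_m)$ for all $m\ge1$ \cite[Section 3]{Vil}.
\end{parrafo}

\begin{parrafo}\label{arcs}
Fix an algebraically closed field $K\supset k$, complete for a non-trivial non-archimedean absolute value which is trivial on $k$. An example is the completed algebraic closure of $k((t))$. An \emph{arc} of $R$ is a continuous $k$-homomorphism $P:R\to K$, and we write $g(P)$ for $P(g)$. Coordinates identify the set $\A(R)$ of arcs with $\{a\in K:|a|<1\}^d$. It is not affected by finite extensions of $k$ inside $K$. Set
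$$|P-Q|=\max_i|x_i(P)-x_i(Q)|,\qquad |P|=|P-0|.$$
Taylor's formula gives $|g(P)-g(Q)|\le|P-Q|$ for all $g\in R$. So this distance does not depend on the coordinates. For $0<\delta<1$ we have Cauchy's formula
\begin{equation}\label{cauchy}
\sup_{|Q-P|\le\delta}|g(Q)|=\max_\alpha|\Delta^\alpha g(P)|\,\delta^{|\alpha|},
\end{equation}
and this norm is multiplicative in $g$. The same holds if only some of the coordinates are allowed to vary.

For a Rees algebra define
$$|\G|(P)=\sup\{|g(P)|^{1/m}: m\ge1,\ g\in I_m\}.$$
The supremum is attained on any finite set of homogeneous generators, and $|\G|(P)\le|P|$. The valuative criterion for integral dependence reads
\begin{equation}\label{valcrit}
gW^m\in\overline\G\iff |g(P)|\le|\G|(P)^m\ \text{ for all }P\in\A(R).
\end{equation}
To see that arcs suffice, apply the following to $h=g^N$ and $J=I_N^m$. If $h\notin\overline J$, then $\m$ and $J/h$ generate a proper ideal of $R[J/h]$. Take a closed point of its zero set, and a formal curve through it on which $h\neq0$. This gives an arc on which $|h|$ exceeds the absolute value of every element of $J$.

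So \emph{$\G\sim\G'$ if and only if $|\G|=|\G'|$}. Finally, $|g(P)|\le|P|^{\nu(g)}$, with equality for $P=tc$, where $0<|t|<1$ and $c\in\bar k^d$ is general. Hence
\begin{equation}\label{order}
\ord(\G)=\min_{P\ne0}\frac{\log|\G|(P)}{\log|P|},
\end{equation}
and the minimum is attained outside any given hypersurface.
\end{parrafo}

From now on $\G$ is a Diff-algebra, and $\rho=|\G|$.

\begin{lemma}\label{lip}
For all arcs $P,Q$ one has $\rho(Q)\le\max\{\rho(P),|P-Q|\}$.
\end{lemma}
\begin{proof}
For $g\in I_m$ write $g(Q)=\sum\Delta^\alpha g(P)(Q-P)^\alpha$. The coefficient $\Delta^\alpha g(P)$ has absolute value at most $\rho(P)^{m-|\alpha|}$ if $|\alpha|<m$, and at most $1$ otherwise.
\end{proof}

\begin{center}{\bf On transversal projections and elimination.}\end{center}

\begin{parrafo}\label{transv}
The images of the $I_m$ in $\m^m/\m^{m+1}$ form a graded subalgebra of the polynomial ring $gr_\m(R)$, which is stable under the $\Delta^\alpha$. Such a subalgebra is generated by powers $\ell_1^{q_1},\dots,\ell_\tau^{q_\tau}$ of independent linear forms. Here the $q_i$ are powers of the characteristic, and are equal to $1$ in characteristic zero (see \cite{Hir} and \cite[Lemma 3.1.2.1]{Kaw}; the statement descends from $\bar k$ since $k$ is perfect). Let $L$ be the subspace of the tangent space $T_\xi V$ defined by the $\ell_i$, and let $q=\max q_i$. The point is \emph{simple} if $\tau\ge1$.

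Fix $1\le e\le\tau$ and set $n=d-e$. A smooth morphism $\pi:V\to V'$ with $\dim V'=n$, defined in an \'etale neighborhood of $\xi$, is \emph{transversal} if $\ker(d\pi)\cap L=0$. We write $S=\hat\calo_{V',\pi(\xi)}\subset R$, with maximal ideal $\n$, and $\pi:\A(R)\to\A(S)$ for the induced map.

Let $M\supset L$ be a subspace of dimension $n$. We say that $\pi$ is \emph{transversal to $M$} if $\ker(d\pi)\cap M=0$. Any two transversal projections are transversal to a common $M$, because two subspaces of $T_\xi V/L$ of the same dimension have a common complement. If $e=\tau$ then $M=L$ serves all of them.

Fix $M$, and choose $z_1,\dots,z_e\in\m$ whose linear parts define $M$. The $q$-th power of a linear form vanishing on $L$ lies in the subalgebra above. So there are
$$f_1,\dots,f_e\in I_q,\qquad f_i\equiv z_i^q \pmod{\m^{q+1}}.$$
Set $B=R/\langle f_1,\dots,f_e\rangle$, and let $X\subset\A(R)$ be the set of arcs on which all the $f_i$ vanish. If $\pi$ is transversal to $M$, then $R=S[[z_1,\dots,z_e]]$, and hence
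\begin{equation}\label{dist}
|P-Q|=\max\{|\pi P-\pi Q|,\ |z(P)-z(Q)|\}.
\end{equation}
\end{parrafo}

\begin{lemma}\label{key}
If $P\in\A(R)$, $Q\in X$ and $|P-Q|>\rho(P)$, then $|z(P)-z(Q)|<|P-Q|$.
\end{lemma}
\begin{proof}
Set $\delta=|P-Q|$. In coordinates which include the $z_i$, expand
$$0=f_i(Q)=\sum\Delta^\alpha f_i(P)(Q-P)^\alpha .$$
A term with $|\alpha|<q$ is bounded by $\rho(P)^{q-|\alpha|}\delta^{|\alpha|}<\delta^q$. A term with $|\alpha|>q$ is bounded by $\delta^{q+1}$. For $|\alpha|=q$ we have $\Delta^\alpha f_i\in\m$, except for the exponent of $z_i^q$, where $\Delta^\alpha f_i$ is a unit. Therefore $|z_i(Q)-z_i(P)|^q<\delta^q$.
\end{proof}

\begin{parrafo}\label{charpol}
Let $\pi$ be transversal to $M$. The ideal $\langle\n,f_1,\dots,f_e\rangle$ is $\m$-primary. So $B$ is finite over $S$ and Cohen--Macaulay of dimension $n$, hence free over $S$. The extensions to $B$ of an arc $\gamma\in\A(S)$ are the arcs of $X$ over $\gamma$. In particular $X$ meets every fiber of $\pi$.

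For $g\in B$, let $c_1(g),c_2(g),\ldots\in S$ be the coefficients of the characteristic polynomial of multiplication by $g$. Let $\gamma$ be a homomorphism from $S$ to any algebraically closed valued field. The roots of the image of this polynomial are the elements $Q(g)$, where $Q$ runs over the extensions of $\gamma$ to $B$. Hence
\begin{equation}\label{roots}
\max_j|\gamma(c_j(g))|^{1/j}=\max_Q|Q(g)|.
\end{equation}
Let $\R_\pi\subset S[W]$ be generated by the $c_j(g)W^{jm}$, where $gW^m$ runs over a finite set of generators of $\G$.
\end{parrafo}

\begin{proposition}\label{min}
Let $\pi$ be transversal to $M$, and set $r=|\R_\pi|$.
\begin{enumerate}
\item[(a)] If $Q\in X$ and $\pi P=\pi Q$, then $|P-Q|\le\rho(P)$ and $\rho(Q)\le\rho(P)$.
\item[(b)] One has $r(\gamma)=\min\{\rho(P):\pi P=\gamma\}$, and the minimum is attained at every arc of $X$ over $\gamma$.
\item[(c)] One has $\overline{\R_\pi}=\overline\G\cap S[W]$. The image of $\G$ in $B[W]$ is integral over $\R_\pi$.
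\item[(d)] One has $r(\gamma)\le|\gamma|$ and $r(\gamma')\le\max\{r(\gamma),|\gamma-\gamma'|\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (a), $|P-Q|=|z(P)-z(Q)|$. So Lemma \ref{key} gives the first inequality, and Lemma \ref{lip} gives the second. By \eqref{roots}, $r(\gamma)$ is the maximum of $\rho$ on the arcs of $X$ over $\gamma$. By (a) each of these arcs minimizes $\rho$ on the fiber, which proves (b). Part (c) follows from (b) and \eqref{valcrit}, and from the Cayley--Hamilton theorem.

For (d), first $r(\gamma)\le\rho(\gamma,0)\le|\gamma|$. Next take $Q\in X$ over $\gamma$, and apply Lemma \ref{lip} to $Q$ and the arc $(\gamma',z(Q))$.
\end{proof}

\begin{remark}
Up to integral closure, $\R_\pi$ is the elimination algebra of \cite{Vil}. Indeed, for $e=1$ that algebra is contained in $\G$, and the restriction of $\G$ to a hypersurface finite over $V'$ is integral over it \cite[Theorems 4.11 and 4.13]{Vil}. These two properties say that its function on arcs is the minimum in (b). For $e>1$ the elimination algebra is obtained by iteration \cite{BV}, and the minima compose. Thus Proposition \ref{min} is essentially a translation of those theorems to the language of arcs.
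\end{remark}

\section{Maximal contact in the space of arcs.}

The set $X$ computes all the elimination algebras, but in general $\pi|_X$ is neither injective nor distance preserving. We now replace $X$ by a nearby graph.

\begin{theorem}\label{thsigma}
Let $\G$ be a Diff-algebra, and fix $M$ and $z$ as in \ref{transv}. There is a subset $\Sigma\subset\A(R)$ such that
\begin{equation}\label{contr}
|z(Q)-z(Q')|<|Q-Q'|\quad\text{for distinct }Q,Q'\in\Sigma,
\end{equation}
and such that the following holds for every projection $\pi$ transversal to $M$.
\begin{enumerate}
\item[(i)] The map $\pi:\Sigma\to\A(S)$ is a bijective isometry.
\item[(ii)] $|\R_\pi|(\pi Q)=|\G|(Q)$ for all $Q\in\Sigma$.
\item[(iii)] If $Q\in\Sigma$ and $\pi P=\pi Q$, then $|P-Q|\le|\G|(P)$. In particular $\Sigma$ contains every arc of $\Sing(\G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an auxiliary projection $\pi_0$ transversal to $M$, with local ring $S_0$, and set $r=|\R_{\pi_0}|$.

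\emph{Step 1.} We claim:
\begin{itemize}
\item[$(*)$] Let $D\subset\A(S_0)$ be a closed ball of radius $\delta>0$, which contains a point $\gamma$ with $r(\gamma)<\delta$. If $P,P'\in X$ lie over $D$, then $|z(P)-z(P')|<\delta$.
\end{itemize}
Take $P''\in X$ over $\gamma$, so that $\rho(P'')<\delta$. Suppose that $|z(P)-z(P'')|\ge\delta$. Then $|P-P''|=|z(P)-z(P'')|>\rho(P'')$ by \eqref{dist}, against Lemma \ref{key}. The same argument applies to $P'$, and $(*)$ follows.

\emph{Step 2. Construction of $\Sigma$.} By Proposition \ref{min}(d), $r\le r(\gamma)$ on the closed ball of radius $r(\gamma)$ about $\gamma$. Exchanging the two points in that inequality shows that $r=r(\gamma)$ on the open ball. Define the \emph{cell} of $\gamma$ to be this closed ball if $r$ is constant on it, and the open ball otherwise. If $r(\gamma)=0$, the cell is the closed ball $\{\gamma\}$.

On a cell $C$ the function $r$ has a constant value $r_C$. Since every point of a ball is a center, the cells form a partition of $\A(S_0)$. Call two arcs of $R$ \emph{$C$-close} if their distance is $\le r_C$ when $C$ is a closed cell, and $<r_C$ when $C$ is an open cell. This is an equivalence relation.

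For each cell $C$ choose $P_C\in X$ over a point of $C$. Then:
\begin{itemize}
\item[$(**)$] Every $P\in X$ with $\pi_0P\in C$ is $C$-close to $P_C$.
\end{itemize}
For an open cell this is $(*)$ with $\delta=r_C$. For a closed cell, apply $(*)$ with $\delta>r_C$ and let $\delta$ tend to $r_C$. We set
$$\Sigma_C=\{Q: Q\text{ is $C$-close to }P_C,\ z(Q)=z(P_C)\},\qquad\Sigma=\bigcup_C\Sigma_C .$$
Note that $\pi_0(\Sigma_C)=C$.

\emph{Step 3. Proof of \eqref{contr}.} The inequality is clear if $Q,Q'$ lie in the same $\Sigma_C$. Let $Q\in\Sigma_C$ and $Q'\in\Sigma_{C'}$ with $C\neq C'$, and set $\delta=|\pi_0Q-\pi_0Q'|>0$. As the cells are disjoint, $\delta\ge r_C$ and $\delta\ge r_{C'}$. So the closed ball $D$ of radius $\delta$ about $\pi_0Q$ contains both cells.

The ball $D$ contains a point where $r<\delta$. This is clear if $r_C<\delta$. If $r_C=\delta$, then $C\ne D$ is an open cell, so $r$ is at most $\delta$ on $D$ and is not constant there. Now $(*)$ gives
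$$|z(Q)-z(Q')|=|z(P_C)-z(P_{C'})|<\delta\le|Q-Q'|.$$

\emph{Step 4.} Let $\pi$ be any projection transversal to $M$. By \eqref{dist} and \eqref{contr}, $\pi|_\Sigma$ preserves distances.

Given $\gamma\in\A(S)$, take $P_0\in X$ with $\pi P_0=\gamma$, and let $C$ be the cell of $\pi_0P_0$. By Proposition \ref{min}(b), applied to both projections,
$$r_C=\rho(P_0)=|\R_\pi|(\gamma).$$
Let $Q$ be the arc with $\pi Q=\gamma$ and $z(Q)=z(P_C)$. Then $|Q-P_0|=|z(P_C)-z(P_0)|$. So by $(**)$ the arc $Q$ is $C$-close to $P_0$, and hence to $P_C$. Thus $Q\in\Sigma_C$, which proves (i).

Since $|Q-P_0|\le\rho(P_0)$, Lemma \ref{lip} gives $\rho(Q)\le\rho(P_0)$. But $\rho(P_0)$ is the minimum on the fiber, so (ii) holds. Finally, if $\pi P=\gamma$, Proposition \ref{min}(a) gives $|P-P_0|\le\rho(P)$ and $|P_0-Q|\le\rho(P_0)\le\rho(P)$. This proves (iii).
\end{proof}

\begin{theorem}\label{thmain}
Let $\G$ be a Diff-algebra on a smooth scheme of dimension $d$ over a perfect field, and let $\xi\in\Sing(\G)$ be a simple closed point. Let $\pi_1,\pi_2$ be transversal projections to smooth schemes of dimension $n=d-e$, where $1\le e\le\tau$. Fix coordinates in $S_1$ and $S_2$. Then there are a matrix $A\in GL_n(k)$ and a bijection $\Phi:\A(S_1)\to\A(S_2)$, with $\Phi(0)=0$, such that
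$$|\R_{\pi_2}|(\Phi(\gamma))=|\R_{\pi_1}|(\gamma)\quad\text{for all }\gamma,$$
and
$$|\Phi(\gamma)-\Phi(\gamma')-A(\gamma-\gamma')|<|\gamma-\gamma'|\quad\text{for all }\gamma\neq\gamma'.$$
In particular $\Phi$ is an isometry.
\end{theorem}
\begin{proof}
Choose $M$ such that both projections are transversal to it, and set $\Phi=\pi_2\circ(\pi_1|_\Sigma)^{-1}$. The first identity is Theorem \ref{thsigma}(ii), and $\Phi(0)=0$ by (iii).

Let $y$ and $y'$ be the coordinates of $S_1$ and $S_2$. Both $(y,z)$ and $(y',z)$ are coordinate systems of $R$. So $y'=Ay+A'z+\eta$, where $A$ and $A'$ are constant matrices, $A$ is invertible, and $\eta$ has entries in $\m^2$. For distinct $Q,Q'\in\Sigma$ we have
$$|\eta(Q)-\eta(Q')|\le\max\{|Q|,|Q'|\}\,|Q-Q'|<|Q-Q'|.$$
Together with \eqref{contr}, this gives the inequality.
\end{proof}

\begin{center}{\bf On monoidal transformations.}\end{center}

\begin{parrafo}\label{seq}
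Let $V=V_0\leftarrow\dots\leftarrow V_l$ be a sequence of permissible monoidal transformations, and let $\G_j$ be the weighted transforms of $\G$. Let $\xi_j\in\Sing(\G_j)$ be closed points, with $\xi_0=\xi$ and $\xi_{j+1}\mapsto\xi_j$.

We use the following facts from \cite[Section 9]{BV}. The images of the centers under a transversal projection $\pi$ define a sequence $V'\leftarrow\dots\leftarrow V'_l$, permissible for $\R_\pi$. Near $\xi_l$ the morphism $\pi$ lifts to a smooth morphism $\pi_l:V_l\to V_l'$, and the exceptional divisors on $V_l$ are the pull-backs of those on $V'_l$. The weighted transform $(\R_\pi)_l$ is, up to integral closure, the elimination algebra of $\G_l$.

Let $\theta$ be a local equation at $\pi_l(\xi_l)$ of the sum of the total transforms of the exceptional divisors. Let $U\subset\A(R)$ be the set of images of the arcs of $V_l$ at $\xi_l$ on which $\theta\ne0$. This set does not depend on $\pi$. Define $U_\pi\subset\A(S)$ in the same way, using the point $\pi_l(\xi_l)$. Arcs $P\in U$ and $\gamma\in U_\pi$ have unique lifts $P_j$ and $\gamma_j$. By the definition of the weighted transform,
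\begin{equation}\label{transf}
|\G_l|(P_l)=\frac{|\G|(P)}{|\theta(P_l)|},\qquad|(\R_\pi)_l|(\gamma_l)=\frac{|\R_\pi|(\gamma)}{|\theta(\gamma_l)|}.
\end{equation}
\end{parrafo}

\begin{theorem}\label{thblow}
Let $\Sigma$ be as in Theorem \ref{thsigma}, and let $\pi$ be transversal to $M$. For every sequence as in \ref{seq}, $\pi$ maps $\Sigma\cap U$ bijectively onto $U_\pi$. If $Q\in\Sigma\cap U$ and $\gamma=\pi Q$, then
$$|\gamma_l|=|Q_l|\qquad\text{and}\qquad|(\R_\pi)_l|(\gamma_l)=|\G_l|(Q_l).$$
Hence $\Phi$ induces a bijection $U_{\pi_1}\to U_{\pi_2}$. It preserves the functions of the transformed elimination algebras, and the distance of the lifted arc to the closed point.
\end{theorem}
\begin{proof}
Let $P\in U$, and let $Q$ be any arc with $|P-Q|\le|\G|(P)$. We show by induction on $j$ that $Q$ lifts to an arc $Q_j$ at $\xi_j$, not contained in the exceptional locus, with
$$|P_j-Q_j|\le|\G_j|(P_j).$$

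We may assume that $\xi_j$ lies on the next center. Choose coordinates at $\xi_j$ such that the center is $x_1=\dots=x_c=0$, and such that $x_1,\,x_2/x_1,\dots,x_c/x_1,\,x_{c+1},\dots,x_d$ are coordinates at $\xi_{j+1}$. Set $\epsilon=|\G_{j+1}|(P_{j+1})<1$. The inductive hypothesis reads $|P_j-Q_j|\le\epsilon\,|x_1(P_j)|$. It follows that $|x_1(Q_j)|=|x_1(P_j)|\neq0$. For $2\le i\le c$ we have $|x_i(P_j)|<|x_1(P_j)|$, so the values of $x_i/x_1$ at $P_j$ and at $Q_j$ differ by at most $\epsilon$. This completes the induction.

Clearly $\pi(U)\subset U_\pi$. Let $\gamma\in U_\pi$. As $\pi_l$ is smooth, there is an arc $P_l$ at $\xi_l$ over $\gamma_l$ with $|P_l|=|\gamma_l|$. Its image $P$ belongs to $U$ and lies over $\gamma$. Let $Q\in\Sigma$ be the arc over $\gamma$. By Theorem \ref{thsigma}(iii) and the previous argument, $Q\in U$ and
$$|Q_l|\le\max\{|P_l|,\,|\G_l|(P_l)\}=|P_l|=|\gamma_l|.$$
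The opposite inequality holds since $\pi_lQ_l=\gamma_l$. The last identity follows from \eqref{transf} and Theorem \ref{thsigma}(ii).
\end{proof}

\begin{remark}\label{conseq}
By \eqref{order} and Theorem \ref{thblow},
$$\ord\big((\R_\pi)_l\big)=\min_{Q\in\Sigma\cap U,\ Q_l\ne0}\frac{\log|\G_l|(Q_l)}{\log|Q_l|}.$$
The right hand side does not involve $\pi$. This is \cite[Theorem 10.1]{BV}, and for $l=0$ and $e=1$ it is \cite[Theorem 5.5]{Vil}.

More generally, any invariant defined by the metric and the function $|\R_\pi|$ is independent of $\pi$. One example is the whole set of ratios $\log|\R_\pi|(\gamma)/\log|\gamma|$. Its minimum is the order, and its supremum is the {\L}ojasiewicz exponent.
\end{remark}

\section{Rees valuations and elimination.}

\begin{parrafo}\label{reesval}
Let $\G\neq R$ be a Rees algebra, with $\G\sim R[I_NW^N]$. For $g\in R$ set
$$\bar\nu_\G(g)=\sup\{c\ge0:|g|\le|\G|^c\text{ on }\A(R)\}.$$
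By \eqref{valcrit}, this is $N$ times the asymptotic Samuel function of $I_N$. By Rees's theorem \cite[Chapter 10]{HS}, $\bar\nu_\G=\min_iw_i$ for a finite family of discrete valuations, non-negative on $R$, none of which can be omitted. These are the \emph{Rees valuations} of $\G$. They correspond to the components of the divisor defined by $I_N$ on its normalized blow-up, and they are normalized here by $w_i(I_N)=N$.

Return to a Diff-algebra $\G$ and a transversal projection $\pi$. We assume that $\Sing(\G)$ has codimension greater than $e$ at $\xi$, as in \cite[Theorem 5.5]{Vil}. By Proposition \ref{min}(b), this means that $\R_\pi\ne S$.

In \cite{Ben}, $\G$ is recovered up to integral closure from $\R_\pi$, a monic polynomial and its derivatives. The next theorem can be viewed as a valuative version of that presentation.
\end{parrafo}

\begin{theorem}\label{threes}
Restriction to $S$ is a bijection from the Rees valuations of $\G$ to those of $\R_\pi$. If $w$ restricts to $v$, then $w(\m)=v(\n)$.
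\end{theorem}
\begin{proof}
In this proof $\Delta^\alpha$ denotes the operators in the variables $z$ only. Extend each Rees valuation $v$ of $\R_\pi$ to an algebraic closure $\Omega$ of $\Frac S$. We call an $S$-homomorphism $\chi:B\to\Omega$ a \emph{root}, and we apply it also to elements of $R$. Since $B$ is finite over $S$, we have $v(\chi g)\ge0$ for all $g$.

\emph{Step 1.} For $g\in R$ and $c\ge0$,
\begin{equation}\label{comp}
|g|\le\rho^c\text{ on }X\iff v(\chi g)\ge c\text{ for all }v\text{ and }\chi.
\end{equation}
Indeed, by \eqref{roots} and Proposition \ref{min}(b), both sides say that $\bar\nu_{\R_\pi}(c_j(g))\ge jc$ for all $j$.

The same argument applies to the element $z_i\otimes1-1\otimes z_i$ of the free $S$-algebra $B\otimes_SB$. By Proposition \ref{min}(a) it gives
\begin{equation}\label{diam}
v(\chi z_i-\chi'z_i)\ge1\quad\text{for all roots }\chi,\chi'.
\end{equation}

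\emph{Step 2.} For $g\in R$ define
$$\tilde v_\chi(g)=\min_\alpha\{v(\chi\Delta^\alpha g)+|\alpha|\}.$$
This is the composition of the homomorphism $g\mapsto\sum\chi(\Delta^\alpha g)T^\alpha$ with the Gauss valuation which gives each $T_i$ the value $1$. So it is a valuation on $R$, a priori with the value $\infty$ allowed, and it extends $v$.

It does not depend on $\chi$. In $B\otimes_SB$, Taylor's formula holds modulo any power of the ideal generated by the $z_i\otimes1-1\otimes z_i$. With \eqref{diam} this gives $v(\chi'g)\ge\tilde v_\chi(g)$. Now $\Delta^\alpha\Delta^\beta$ is an integer multiple of $\Delta^{\alpha+\beta}$. So
$$v(\chi'\Delta^\beta g)\ge\tilde v_\chi(\Delta^\beta g)\ge\tilde v_\chi(g)-|\beta|.$$
Hence $\tilde v_{\chi'}\ge\tilde v_\chi$, and equality holds by symmetry. Call this valuation $\tilde v$.

\emph{Step 3.} We claim that $\bar\nu_\G=\min_v\tilde v$. By \eqref{comp} it suffices to show, for $c>0$, that $|g|\le\rho^c$ on $\A(R)$ if and only if
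\begin{equation}\label{derivs}
|\Delta^\alpha g|\le\rho^{c-|\alpha|}\text{ on }X,\quad\text{for all }|\alpha|<c.
\end{equation}

Assume \eqref{derivs}. Given $P$, take $Q\in X$ in its fiber and expand $g(P)$ about $Q$. By Proposition \ref{min}(a), each term is bounded by $\rho(P)^c$.

Conversely, assume that $|g|\le\rho^c$. Let $Q\in X$ and $\rho(Q)<\delta<1$. By Lemma \ref{lip}, $|g|\le\delta^c$ on the ball of radius $\delta$ about $Q$. So \eqref{cauchy} gives $|\Delta^\alpha g(Q)|\le\delta^{c-|\alpha|}$. Letting $\delta$ tend to $\rho(Q)$ we obtain \eqref{derivs}.

\emph{Step 4.} We conclude by the usual uniqueness argument. Let the $w_i$ be the Rees valuations of $\G$. Given $v$, choose a non-zero $a\in S$ on which $v$ is strictly smaller than the other Rees valuations of $\R_\pi$. By Step 3,
$$\tilde v(g)=\lim_{m\to\infty}\big(\bar\nu_\G(a^mg)-m\bar\nu_\G(a)\big)=\min\{w_i(g):w_i(a)=\bar\nu_\G(a)\}.$$
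Suppose that two different valuations $w_i,w_{i'}$ occur in the last minimum. Choose $b,b'\in R$ at which $w_i$, respectively $w_{i'}$, is strictly the smallest. Then $\tilde v(bb')>\tilde v(b)+\tilde v(b')$, which is absurd. So $\tilde v$ is one of the $w_i$. All the $w_i$ occur, by Step 3 and because none can be omitted. Thus $v\mapsto\tilde v$ is a bijection, inverse to restriction.

Finally, Lemma \ref{key} with $P=0$ shows that $|z(Q)|\le|\pi Q|$ on $X$. Hence $c_j(z_i)\in\n^j$, and so $v(\chi z_i)\ge v(\n)$. Also $v(\n)\le1$, since $\ord(\R_\pi)\ge1$. Therefore $\tilde v(z_i)=\min\{v(\chi z_i),1\}\ge v(\n)$, and $\tilde v(\m)=v(\n)$.
\end{proof}

\begin{corollary}
For any two transversal projections there is a canonical bijection between the Rees valuations of $\R_{\pi_1}$ and those of $\R_{\pi_2}$. It preserves the value of the maximal ideal, and corresponding valuations are centered at the images of the same point of $\Sing(\G)$. For three projections these bijections are compatible with composition.
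\end{corollary}

\section{On isomorphisms of elimination algebras. Examples.}

In this section $k$ is algebraically closed. We call Rees algebras over $S_1$ and $S_2$ \emph{isomorphic} if some $k$-isomorphism $S_1\cong S_2$ identifies their integral closures. In characteristic $p$ we use the same terminology for their extensions to the perfect closures $S_i^{\perf}$.

\begin{theorem}\label{thneg}
Fix $e\ge1$ and $n\ge1$.
\begin{enumerate}
\item[(1)] If $k$ has characteristic zero, or if $n=1$, then any two elimination algebras of a Diff-algebra are isomorphic.
\item[(2)] Suppose that $k$ has characteristic $p>0$ and that $n\ge2$. There is a Diff-algebra with $\tau=e$, and a family of transversal linear projections $\pi_\bv$, $\bv\in k^2$, such that each isomorphism class of the $\R_{\pi_\bv}$ occurs only for $\bv$ in a union of at most six lines. For $e=1$ and $n=2$ it can be taken to be the Diff-algebra spanned by $FW^{2p}$, where $F$ defines a reduced surface of multiplicity $2p$.
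\item[(3)] Suppose that $k$ has characteristic $p>0$ and that $n\ge3$. There is a Diff-algebra with $\tau=e$ which has two elimination algebras that are not isomorphic over the perfect closures.
\end{enumerate}
\end{theorem}

Part (1) is known. In characteristic zero $q=1$, so $S_1\cong B\cong S_2$, and both algebras are identified with the image of $\G$. For $n=1$ a Rees algebra is determined up to integral closure by its order.

In (2) and (3) it suffices to treat $e=1$. Indeed, add variables $z_2,\dots,z_e$ and generators $z_2W,\dots,z_eW$. This raises $\tau$ to $e$, and by Proposition \ref{min}(b) it does not change the elimination algebras.

\begin{parrafo}\label{ex2}{\bf Proof of (2).}
Assume first that $n=2$. Set $s=3p$ and $N=s(p-1)+1$, so that
$$p\nmid N,\qquad p<N<p(s-2).$$
Fix a set $\Lambda\subset k$ with three elements. In $R=k[[x,y,z]]$ set
$$f=z^p-x^N,\qquad g=\prod_{\lambda\in\Lambda}(y-\lambda x).$$
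Let $\G$ be generated by $gW$, $x^sW$ and the $fW^j$, $1\le j\le p$. For $0<|\alpha|<p$, the element $\Delta^\alpha f$ is a multiple of $x^{N-|\alpha|}$, and $N-|\alpha|\ge s(p-|\alpha|)$. So $\G$ is a Diff-algebra, with $\tau=1$ and $L=\{z=0\}$.

For $\bv=(v_1,v_2)$ set $\pi_\bv=(x+v_1z,\,y+v_2z)$ and $r_\bv=|\R_{\pi_\bv}|$. The arcs of $X=\{f=0\}$ are the points $P=(t^p,y,t^N)$, with $|t|,|y|<1$. They satisfy
$$|\pi_\bv P|=\max\{|x|,|y|\},\qquad r_\bv(\pi_\bv P)=\max\{|g|,|x|^s\}.$$
Consider the set $Z_\bv=\{\gamma\ne0:r_\bv(\gamma)\le|\gamma|^s\}$. If $|y|>|x|$, then $|g|=|y|^3>|y|^s$. If $|y|\le|x|$, then at most one factor of $g$ is smaller than $|x|$. Hence $Z_\bv$ consists of the arcs
\begin{equation}\label{tube}
t^p(1,\lambda)+t^N\bv+(0,\epsilon),\qquad\lambda\in\Lambda,\quad0<|t|<1,\quad|\epsilon|\le|t|^{p(s-2)}.
\end{equation}
Note that $|\epsilon|<|t|^N$.

Suppose that $\R_{\pi_\bv}$ and $\R_{\pi_{\bv'}}$ are isomorphic. Then there is a formal automorphism $\phi$ of the plane, with linear part $A\in GL_2(k)$, such that $r_{\bv'}\circ\phi=r_\bv$. It is an isometry, so it maps $Z_\bv$ onto $Z_{\bv'}$.

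Fix $t$ and $\lambda$, and apply $\phi$ to the arc \eqref{tube} with $\epsilon=0$. For some $\lambda'\in\Lambda$, and some $u$ with $|u|=|t|$, we get
\begin{equation}\label{match}
\phi\big(t^p(1,\lambda)\big)+t^NA\bv\equiv u^p(1,\lambda')+u^N\bv',
\end{equation}
where $\equiv$ denotes equality up to an error smaller than $|t|^N$. The terms of size $|t|^p$ show that $A(1,\lambda)=c_\lambda(1,\lambda')$ with $c_\lambda\in k^*$, and that $|u/t-c_\lambda^{1/p}|<1$.

Apply the linear form $\ell_{\lambda'}=y-\lambda'x$ to \eqref{match}. This gives
$$h(t^p)\equiv t^N\big(c_\lambda^{N/p}\ell_{\lambda'}(\bv')-\ell_{\lambda'}(A\bv)\big),$$
for a power series $h$ with coefficients in $k$. Now $|h(t^p)|$ is zero or a power of $|t|^p$, so it is not equal to $|t|^N$. Therefore
\begin{equation}\label{moduli}
\ell_{\lambda'}(\bv')=c_\lambda^{-N/p}\,\ell_{\lambda'}(A\bv)\quad\text{for all }\lambda\in\Lambda.
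\end{equation}

The matrix $A$ permutes three lines, so it is a scalar multiple of one of six fixed matrices. Multiplying $A$ by $\kappa\in k^*$ multiplies all the right hand sides of \eqref{moduli} by $\kappa^{1-N/p}$. As the forms $\ell_{\lambda'}$ determine $\bv'$, it lies on one of at most six lines through the origin, which depend only on $\bv$.

\emph{The case $n>2$.} Add variables $w_1,\dots,w_{n-2}$ which do not occur in the generators, and keep them as coordinates of the targets. Then $r_\bv$ does not depend on $w$, and it vanishes exactly on the subspace $x=y=0$ of the target. An isomorphism $\phi$ must preserve this subspace. So the first two components of $\phi(x,y,0)$ define an automorphism of the plane which carries $r_\bv$ to $r_{\bv'}$, and the previous argument applies.

\emph{The surface.} Set
$$F=f\,(f+g^p)=(z^p-x^N)\big((z+g)^p-x^N\big).$$
It is reduced, of multiplicity $2p$. Let $\mathcal H$ be the Diff-algebra spanned by $FW^{2p}$. Clearly $\mathcal H\subset\G$.

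Let $P$ be an arc, and let $|\mathcal H|(P)<\delta<1$. By Lemma \ref{lip}, the norm \eqref{cauchy} of $F$ on the ball of radius $\delta$ about $P$ is at most $\delta^{2p}$. Each of the two factors is monic of degree $p$ in $z$, so it has norm at least $\delta^p$. Hence both have norm $\delta^p$. It follows that $|f(P)|\le\delta^p$ and $|g(P)|\le\delta$. The term $\partial f/\partial x$ in \eqref{cauchy} also gives $|x(P)|^{s(p-1)}\le\delta^{p-1}$. Thus $|\G|\le|\mathcal H|$, and $\mathcal H\sim\G$.\qed
\end{parrafo}

\begin{example}
Replace $g$ by $y$ in \ref{ex2}. Now $\tau=2$, and both $(x,y)$ and $(x,z)$ are transversal projections. Up to integral closure, the elimination algebras are
$$k[[x,y]][\,yW,\,x^sW\,]\qquad\text{and}\qquad k[[x,z]][\,(z^p-x^N)W^p,\,x^sW\,].$$
The first is resolved by $3p$ quadratic transformations, and the second by $3p-3$. So the resolution of the elimination algebra depends on the projection.

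This example also shows that $K$ cannot be replaced by $k((t))$ in Theorem \ref{thmain}. The first algebra takes the value $|t|^s$ on the arc $(t,0)$. The second takes a value at least $|t|^{N/p}>|t|^s$ on every arc of norm $|t|$ with coordinates in $k[[t]]$.
\end{example}

The two algebras in this example become isomorphic over the perfect closures, by the substitution $y=z-x^{N/p}$. To obstruct such substitutions we use the classical fact that the Artin--Schreier equation $\alpha^p-\alpha=1/t$ has no solution in $k((t))^{\perf}$.

\begin{parrafo}{\bf Proof of (3).}
Take coordinates $t,x,u,z$ and $w=(w_1,\dots,w_{n-3})$. Set
$$g=(tx)^p,\qquad f=z^p-g^{p-1}z-g^p/t,\qquad h=t^{p(p-1)}u^p-g^{p-1}u.$$
Let $\G$ be generated by $gW$ and by the $fW^j$ and $hW^j$, $1\le j\le p$. For $0<|\alpha|<p$ the operator $\Delta^\alpha$ is linear over $p$-th powers and annihilates them. So $\Delta^\alpha f$ and $\Delta^\alpha h$ are multiples of $g^{p-1}$. Hence $\G$ is a Diff-algebra, with $\tau=1$ and $L=\{z=0\}$. Consider
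$$S_1=k[[t,x,u,w]],\qquad S_2=k[[t,x,u',w]],\qquad u'=u+z,$$
with elimination algebras $\R_1$ and $\R_2$, and set $B=R/\langle f\rangle$. By Proposition \ref{min},
$$\R_1\sim S_1[g^pW^p,hW^p],\qquad\R_2B\sim B[g^pW^p,hW^p].$$
The zero set of $\R_1$ is $\{t=0\}\cup\{x=u=0\}$. That of $\R_2$ is $\{t=0\}\cup\{x=u'=0\}$.

Suppose that an isomorphism $\phi:S_2^{\perf}\to S_1^{\perf}$ identifies the integral closures. The two components of the zero sets have different codimensions, so $\phi$ preserves each of them. It therefore induces an automorphism $\iota$ of $k[[t,w]]^{\perf}$ which preserves the prime ideal $\sqrt{\langle t\rangle}$. So $\iota$ acts on the fraction field $E$ of this ring, and it preserves the valuation ring $\calo_E$ of $\ord_t$.

Set $a=\phi^{-1}(h)$ and $b=\phi^{-1}(g^p)$. The ideals $\langle a,b\rangle$ and $\langle g^p,h\rangle$ of $B^{\perf}$ have the same integral closure.

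\emph{Step 1.} Let $\Omega_0=\Frac k[[t,x,w]]^{\perf}$, with algebraic closure $\Omega$. Let $\mu$ be an extension to $\Omega$ of the lexicographic valuation $(\ord_x,\ord_t,\ord_{w_1},\dots)$. Its residue field is $k$.

For $c\in k$, the substitution $u\mapsto cg$ defines a map $S_1^{\perf}\to k[[t,x,w]]^{\perf}$. Compose it with $\phi$, and extend the result to a homomorphism $\chi_c:B^{\perf}\to\Omega$. This is a local $k$-homomorphism into the valuation ring of $\mu$. We have $\chi_c(b)\ne0$, and
$$\chi_c(a)/\chi_c(b)=t^{p(p-1)}c^p-c$$
has residue $-c$. Write $g_c,h_c,t_c$ for the images under $\chi_c$ of $g,h,t\in B$. The equality of integral closures gives
$$\min\{\mu(g_c^p),\mu(h_c)\}=\mu(\chi_cb)<\infty.$$

We claim that $\mu(h_c)\ge\mu(g_c^p)$ for all but finitely many $c$. Fix an equation
$$a^m+F_1(g^p,h)\,a^{m-1}+\dots+F_m(g^p,h)=0,$$
where $F_i$ is a form of degree $i$ over $B^{\perf}$. Suppose that $\mu(h_c)<\mu(g_c^p)$. Apply $\chi_c$, divide by $h_c^m$, and take residues. The residue of $\chi_c(a)/h_c$ is then a root of a monic polynomial over $k$ which does not depend on $c$. The same holds for the residue of $\chi_c(b)/h_c$, which is non-zero. So their quotient $-c$ lies in a fixed finite set, as claimed.

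\emph{Step 2.} Fix $c$ with $\mu(h_c)\ge\mu(g_c^p)$. Then $g_c\neq0$. Set $\alpha=\chi_c(z)/g_c$ and $\beta=\chi_c(u')/g_c$. As $g,t,u'\in S_2$, both $\beta$ and $t_c$ lie in $\Omega_0$. The equation $f=0$ gives $\alpha^p-\alpha=1/t_c$, and
$$\frac{h_c}{g_c^p}=t_c^{p(p-1)}\prod_{j\in\mathbb F_p}\big(\beta-\alpha-jt_c^{-p}\big).$$
The left hand side has non-negative value. At most one of the $p$ factors in the product has value greater than $\mu(t_c^{-p})$. So the factor of largest value has value $\ge0$. Hence some $\beta'\in\Omega_0$ satisfies $\mu(\beta'-\alpha)\ge0$, and then
$$\mu\big(\beta'^{\,p}-\beta'-1/t_c\big)\ge0.$$

Modulo $\sqrt{\langle x\rangle}$, the element $t_c$ reduces to $\iota(t)\ne0$. So $\ord_x(t_c)=0$, and therefore $\ord_x(\beta')\ge0$. Pass to the residue field $E$ of $\ord_x$ on $\Omega_0$, and apply $\iota^{-1}$. We obtain $\eta\in E$ with
$$\eta^p-\eta-1/t\in\calo_E.$$

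Now $\eta$ is a Laurent series in some $t^{1/p^m}$, over the perfect closure of $\Frac k[[w]]$. Its polar part is a finite sum, and it is non-zero by the last relation. So the polar part of $\eta^p-\eta$ has at least two terms: one from the $p$-th power of the highest pole of $\eta$, and one from its lowest pole. It cannot be equal to $1/t$. This contradiction proves (3).\qed
\end{parrafo}

\begin{remark}
Theorem \ref{thneg} settles (Q) for all values of the characteristic, of $e$ and of $n$. Its weaker form over the perfect closures is settled except when $n=2$, a case which we do not decide.
\end{remark}

\begin{thebibliography}{BeV}

\bibitem[ABV]{ABV} C. Abad, A. Bravo and O. Villamayor, \emph{Finite morphisms and simultaneous reduction of the multiplicity}, arXiv:1710.01805.

\bibitem[Ben]{Ben} A. Benito, \emph{The $\tau$-invariant and elimination}, J. Algebra 324 (2010); arXiv:1001.3126.

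\bibitem[BeV]{BeV} A. Benito and O. Villamayor, \emph{On elimination of variables in the study of singularities in positive characteristic}, Indiana Univ. Math. J. 64 (2015); arXiv:1103.3462.

\bibitem[BlE]{BlE} R. Blanco and S. Encinas, \emph{Coefficient and elimination algebras in resolution of singularities}, Asian J. Math. 15 (2011); arXiv:1008.4460.

\bibitem[BEP]{BEP} A. Bravo, S. Encinas and B. Pascual-Escudero, \emph{Nash multiplicity sequences and Hironaka's order function}, arXiv:1802.02566.

\bibitem[BV]{BV} A. Bravo and O. Villamayor, \emph{Singularities in positive characteristic, stratification and simplification of the singular locus}, Adv. Math. 224 (2010); arXiv:0807.4308.

\bibitem[Hal]{Hal} I. Halupczok, \emph{Non-Archimedean Whitney stratifications}, Proc. London Math. Soc. 109 (2014).

\bibitem[Hir]{Hir} H. Hironaka, \emph{Additive groups associated with points of a projective space}, Ann. of Math. 92 (1970), 327--334.

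\bibitem[HS]{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Series 336, Cambridge University Press, 2006.

\bibitem[Kaw]{Kaw} H. Kawanoue, \emph{Toward resolution of singularities over a field of positive characteristic. Part I}, Publ. RIMS 43 (2007), 819--909.

\bibitem[Nar]{Nar} R. Narasimhan, \emph{Monomial equimultiple curves in positive characteristic}, Proc. Amer. Math. Soc. 89 (1983).

\bibitem[Vil]{Vil} O. Villamayor, \emph{Hypersurface singularities in positive characteristic}, Adv. Math. 213 (2007); arXiv:math/0606796.

\bibitem[W{\l}o]{Wlo} J. W{\l}odarczyk, \emph{Simple Hironaka resolution in characteristic zero}, J. Amer. Math. Soc. 18 (2005), 779--822.

\end{thebibliography}

\end{document}
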